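# The DoF regions of the two-user MIMO broadcast and interference channels with evolving feedback of arbitrary quality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Elia found the degrees-of-freedom (DoF) region of the two-user MIMO broadcast channel (BC) and interference channel (IC) with evolving feedback, for symmetric antenna numbers and sufficiently good delayed feedback. We remove both restrictions. Under a non-degeneracy condition on the estimation errors, we determine both regions for all antenna numbers and all time-varying qualities of current and delayed feedback. The converse rests on a lemma that extracts power levels from an arbitrary code.

## 1. Previous results and what is new

The channel state information at the transmitter (CSIT) about receiver $i$ has error variance $P^{-\alpha_{i,t}}$ when slot $t$ is used, and $P^{-\beta_{i,t}}$ after a delay. Here $0\le\alpha_{i,t}\le\beta_{i,t}\le1$. The best exact results I know are the following.

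| Source | Antennas | Feedback |
|---|---|---|
| Chen–Elia [1] | symmetric BC and IC | time-varying, average $\beta$ above a threshold (an inner bound otherwise) |
| Yi–Yang–Gesbert–Kobayashi [2] | any BC or IC | constant $\alpha$, and $\beta=1$ |
| Davoodi–Jafar [3, 5], with the scheme of Hao–Rassouli–Clerckx [4] | any BC | constant $\alpha=\beta$ |
| Davoodi–Jafar [6] | symmetric IC; the general IC is announced there | constant $\alpha=\beta$ |
| Joudeh–Clerckx [7] | two-user BC, single-antenna receivers | varying $\alpha=\beta$ |

Zhang [8] states a BC region for $\alpha=0$ and constant $\beta$. It is not the DoF region in the model of [1]: with two transmit antennas, single-antenna receivers and $\beta=1/3$, it gives sum DoF $8/7$, whereas [1] achieves $4/3$.

The new results are these.

* **Theorem 1** gives the exact BC and IC regions for all antenna numbers and all evolving $\alpha\le\beta$. Each row of the table is a special choice of its parameters.
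* **Corollary 2** shows that the inner bound of [1] is tight below the threshold, which [1] left open.
* **Corollary 3** gives the asymmetric BC region in closed form for constant exponents. It can be strictly smaller than the intersection of the outer bounds supplied by [2] and [5].

## 2. Model and results

Throughout, $\{i,j\}=\{1,2\}$ and $L=\log_2P$, with $P$ large. The letter $C$ and the constants in $O(\cdot)$ depend only on the antenna numbers.

### The model

In the IC, transmitter $i$ has $M_i$ antennas, receiver $i$ has $N_i$ antennas, and
$$y_{i,t}=F_{i,t}x_{i,t}+G_{i,t}x_{j,t}+z_{i,t}.$$
In the BC, the transmitter has $M$ antennas and $y_{i,t}=G_{i,t}x_t+z_{i,t}$. There we put $x_1=x_2=x$, $M_1=M_2=M$ and $F_i=G_i$. Let $M_0$ be the total number of transmit antennas: $M$ in the BC and $M_1+M_2$ in the IC. The noise is i.i.d. $\mathcal{CN}(0,I)$, and each transmitter has average power at most $P$.

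Let $\Phi_t$ be all the channel feedback delivered up to time $t$. It determines a current estimate $\hat G_{i,t}$. For a fixed delay $\eta$, $\Phi_{t+\eta}$ determines a delayed estimate $\check G_{i,t}$.

The state $S$ consists of all channels and all feedback, and the receivers know it. The state, the noise and the uniform messages $W_1,W_2$ are independent. The input $x_{i,t}$ is a function of $(W_i,\Phi_t)$ in the IC, and of $(W_1,W_2,\Phi_t)$ in the BC. The DoF region is the set of limits of achievable rate pairs divided by $L$, as $P\to\infty$.

The exponents $\theta_t=(\alpha_{1,t},\beta_{1,t},\alpha_{2,t},\beta_{2,t})$ are deterministic, and their empirical distribution converges weakly to a law $\mu$.

A *proper minor* is a minor of
$$\begin{bmatrix}G_1\\G_2\end{bmatrix}\ \text{(BC)},\qquad \begin{bmatrix}G_j&0\\F_i&G_i\end{bmatrix},\ i=1,2\ \text{(IC)},$$
that is not identically zero as a polynomial in the channel entries. Let $\kappa_t$ be the largest of the following numbers:

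* $2$, $L$, and the norms of the channel matrices at time $t$;
* the reciprocals of the moduli of the proper minors at time $t$;
* $P^{\alpha_{i,t}/2}\|G_{i,t}-\hat G_{i,t}\|$ and $P^{\beta_{i,t}/2}\|G_{i,t}-\check G_{i,t}\|$, for $i=1,2$.

We assume that there is $\Delta=\Delta(P)=o(L)$ with two properties.

**(A1) The channels are generic and the estimates are as good as stated.** For all $t$, $\mathbb E\log\kappa_t\le\Delta$. Also $\Pr\{\sum_{t\le n}\log\kappa_t>n\Delta\}\to0$ as $n\to\infty$.

**(A2) The feedback is no better than stated.** Let $G^\circ_{i,t}=G_{i,t}+P^{-1/2}E_{i,t}$, where the $E_{i,t}$ have i.i.d. $\mathcal{CN}(0,1)$ entries independent of everything else. For all $t$ and $n$,
$$h(G^\circ_{i,t}\mid\Phi_t,G^\circ_{i,1},\dots,G^\circ_{i,t-1})\ge-N_iM_jL\,\alpha_{i,t}-\Delta,$$
$$h(G^\circ_{i,1},\dots,G^\circ_{i,n}\mid\Phi_{n+\eta})\ge-N_iM_jL\sum_{t\le n}\beta_{i,t}-n\Delta .$$

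These two inequalities follow from the same inequalities for $G$. The perturbation serves only to let exact knowledge count as exponent 1.

Condition (A2) is implied by the Gaussian Markov model of [2], and by bounded-density assumptions like those of [3, 5, 7]. It allows temporal correlation. Both conditions hold, for example, for Rayleigh fading with independent slots and successively refined Gaussian estimates.

Some condition like (A2) is necessary. The estimates $\hat G=0$ and $\check G=2G$ have exponent zero, yet they give perfect delayed CSIT. However, (A2) excludes block fading in which the same estimation error persists over several slots. I claim no converse for that case. Achievability uses only (A1).

### The main theorem

Given $\theta$ and power levels $(p_1,p_2)\in[0,1]^2$, define
$$w_i=(p_j-\alpha_i)^+,\qquad u_i=(p_j-\beta_i)^+,\qquad J_i=\min(M_i,N_j)(w_j-u_j),$$
$$k_i(s)=\begin{cases}M_i,&s<u_j,\\(M_i-N_j)^+,&u_j\le s<p_i,\\0,&s\ge p_i,\end{cases}$$
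$$A_i=\int_{u_i}^1\min\{N_i,k_i(s)\}\,ds,\qquad B_i=\int_{u_i}^1\min\{N_i,k_i(s)+M_j\}\,ds .$$
In the scheme, $w_i$ is the interference level at receiver $i$, and $u_i$ is the floor that remains after delayed feedback has been used. The quantity $J_i$ is the rate needed to describe the removable part of the interference caused by user $i$.

A *policy* is a joint law of $(\theta,p_1,p_2)$ with $\theta\sim\mu$. We write $\langle\cdot\rangle$ for expectation under it.

**Theorem 1.** Assume (A1) and (A2). A pair $d_1,d_2\ge0$ is in the DoF region of the BC if and only if there are a policy and numbers $c_1,c_2$ such that, for $i=1,2$,
$$c_i\ge\langle J_i\rangle,\tag{1}$$
$$d_i-c_i\le\langle A_i\rangle,\tag{2}$$
$$d_i+c_j\le\min(M_0,N_i)\langle1-u_i\rangle.\tag{3}$$
The same holds for the IC, with the additional conditions
$$d_i\le\min(M_i,N_i)\langle1-u_i\rangle,\tag{4}$$
$$c_j\le\min(M_j,N_i)\langle1-u_i\rangle,\tag{5}$$
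$$d_i-c_i+c_j\le\langle B_i\rangle.\tag{6}$$
The IC region is achieved without any CSIT for the direct links.

The current qualities $\alpha$ enter only through (1). Thus the whole cost of feedback delay is a lower bound on the common rates $c_i$.

### Explicit forms

Bars denote $\mu$-averages.

**Corollary 2.** Suppose each transmitter has $M$ antennas and each receiver has $N<M$. Put $a=\min(M,2N)-N$. The BC and IC regions both consist of the pairs with
$$0\le d_i\le N,\qquad \frac{d_i}{N}+\frac{d_j}{N+a}\le1+\frac{a\,\bar\alpha_i}{N+a},\qquad d_1+d_2\le N+a\min(\bar\beta_1,\bar\beta_2).$$

For the BC, conditions (1)–(3) do not change if we replace $N_i$ by $\min(M,N_i)$ and $M$ by $\min(M,N_1+N_2)$. The next statement uses this normalization.

**Corollary 3.** Let the exponents be constant and $N_1<N_2\le M\le N_1+N_2$. Put
$$a=M-N_2,\qquad b=M-N_1,\qquad\delta=N_2-N_1,$$
$$\Sigma=d_1+d_2,\qquad f_i=1-\frac{d_i}{N_i},\qquad\tau=\frac{(\Sigma-N_1-b\beta_1)^+}{\delta}.$$
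The region of the BC, and of the IC with $M_1=M_2=M$, is given by $0\le d_i\le N_i$ and
$$\Sigma\le N_1+b(\alpha_1+f_1),\tag{7}$$
$$\Sigma\le N_1+a\beta_1+\delta\min\{1,\alpha_1+f_1\},\tag{8}$$
$$\Sigma\le N_2+a\Big[\gamma_\lambda+\lambda f_2-\tau\min\Big\{1,\frac{\gamma_\lambda}{1-\beta_1}\Big\}\Big]\quad(0\le\lambda\le1),\tag{9}$$
where $\gamma_\lambda=\lambda\alpha_2+(1-\lambda)\beta_2$.

If $\beta_1=1$, then (8) forces $\tau=0$ and the last term of (9) is omitted. By piecewise linearity, it suffices to check (9) at $\lambda=0$, at $\lambda=1$, and where $\gamma_\lambda=1-\beta_1$.

**Example 1: the known bounds are not tight.** Take $(M,N_1,N_2)=(3,1,2)$, $\alpha_1=0$, $\beta_1=\frac12$ and $\alpha_2=\beta_2=1$. The region is
$$d_2\le2,\qquad3d_1+d_2\le3,\qquad2d_1+d_2\le\tfrac52,$$
and the sum DoF is $9/4$. The point $(\frac13,2)$, with sum $7/3$, lies outside it. Yet this point becomes achievable if we raise $\beta_1$ to $1$, the setting of [2]. It also becomes achievable if we instead raise $\alpha_1$ to $\frac12$, the setting of [5].

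**Example 2: average qualities no longer determine the region.** With the same antennas and all four exponents equal to $\frac12$, (9) gives $\Sigma\le9/4$. Now let all four exponents be $1$ in even slots and $0$ in odd slots. Use $(p_1,p_2)=(1,1)$ and $(0,1)$ respectively, with $c_1=c_2=0$. Theorem 1 shows that $(\frac12,2)$, with sum $5/2$, is achievable.

## 3. Two elementary lemmas

Let $[z]_s$ denote $z$ with all real and imaginary parts rounded down to multiples of $P^{s/2}$, and let $[z]=[z]_0$.

**Lemma 4.** Let $Z$ be a random vector in $\mathbb C^D$, with $D$ bounded in terms of the antenna numbers.

(a) If $Z=z_0+A\zeta$, where $z_0$ and the matrix $A$ are functions of $V$, then
$$H([Z]\mid V)\le\mathbb E\log\det(I+AA^*)+C\,\mathbb E\log(2+\|\zeta\|).$$

(b) $h(Z\mid V)\le C\,\mathbb E\log(2+\|Z\|)$.

*Proof.* (a) The positive integer $r=\lceil\log(2+\|\zeta\|)\rceil$ has entropy at most $\mathbb Er$. Given $V$ and $r$, the unit cube containing $Z$ lies in the ellipsoid $z_0+(I+AA^*)^{1/2}\{v:\|v\|\le C2^r\}$. By volume, at most $(C2^r)^{2D}\det(I+AA^*)$ cubes do so.

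(b) Use the nonnegativity of relative entropy with respect to the density proportional to $(2+\|z\|)^{-2D-1}$. ∎

In particular, if $V$ determines $s$ and a point at distance at most $\lambda P^{s/2}$ from $Z$, where $\lambda$ may be random, then $H([Z]_s\mid V)\le C\,\mathbb E\log(2+\lambda)$.

In a fixed slot, write $X\asymp Y$ if $\kappa_t^{-C}Y\le X\le\kappa_t^CY$. We use this for numbers and for positive definite matrices. Put
$$\Gamma_i=(P^{-p_i}I+P^{-u_j}G_j^*G_j)^{-1}.$$

**Lemma 5.** The following hold uniformly in $p_1,p_2,s\in[0,1]$.

(a) Let $K$ be $F_i$, $G_i$ or, in the IC, $[F_i\ G_i]$. Then $K$ has full rank and $\det(I+P^sKK^*)\asymp P^{s\operatorname{rank}K}$.

(b) $\det(I+P^{-u_i}F_i\Gamma_iF_i^*)\asymp P^{A_i}$.

(c) In the IC, $\det(I+P^{-u_i}F_i\Gamma_iF_i^*+P^{1-u_i}G_iG_i^*)\asymp P^{B_i}$.

*Proof.* Consider a spanning family of rows $g_r$ with levels $s_r\in[0,1]$. Suppose that each maximal minor is either identically zero or of modulus $\asymp1$. Put $\Psi=\sum_rP^{-s_r}g_r^*g_r$.

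By Cauchy–Binet, $\det\Psi\asymp P^{-\omega}$, where $\omega$ is the least total level of a basis. The greedy algorithm gives $\omega=\int_0^1k(s)\,ds$, where $k(s)$ is the codimension of the span of the rows of level at most $s$.

Now append, at level $u$, a matrix $K$ of $N$ rows whose entries are new indeterminates, and suppose the condition on minors still holds. For $s\ge u$, the codimension falls by $\min\{N,k(s)\}$. Hence
$$\det(I+P^{-u}K\Psi^{-1}K^*)=\frac{\det(\Psi+P^{-u}K^*K)}{\det\Psi}\asymp P^{\int_u^1\min\{N,k(s)\}ds}.$$

We apply this three times.

* For (a), start with $I$ at level $s$ and append $K$ at level $0$.
* For (b), start with $I$ at level $p_i$ and $G_j$ at level $u_j$, so that $k=k_i$. Append $F_i$ at level $u_i$.
* For (c), start with $[I\ 0]$, $[G_j\ 0]$ and $[0\ I]$ at levels $p_i$, $u_j$ and $1$, so that $k=k_i+M_j$ on $[0,1)$. Append $[F_i\ G_i]$ at level $u_i$.

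In each case every maximal minor is identically zero, or $\pm1$, or a proper minor up to sign. ∎

## 4. Extracting power levels from an arbitrary input

The next lemma says that every input has a random power level $p_t$ with two properties. The output reveals the input down to that level. Given what is revealed, the lowest $(p_t-\gamma_t)^+$ levels of the output have full entropy.

Bounding the probability that two codewords collide is the aligned-images idea of Davoodi and Jafar [3]. Selecting a scale is inspired by the dimension profiles of Falconer and Howroyd [11]. Conditionally independent copies are a standard device, as in [12].

Let $\ell=\lceil L\rceil$ and $\mathcal G=\{0,1/\ell,\dots,1\}$.

**Lemma 6.** Let $V$ be a random element. Let $x=(x_t)_{t\le n}$, with $x_t\in\mathbb C^M$, take a bounded number of values given $V$. Let $G=(G_t)_{t\le n}$ be random $N\times M$ matrices, let $\bar G_t$ be functions of $V$, and let $\gamma_t\in[0,1]$. Put
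$$\lambda_t=2+L+P^{\gamma_t/2}\|G_t-\bar G_t\|+P^{-1/2}\|x_t\|,\qquad D=([G_tx_t])_{t\le n}.$$
Suppose that
$$\sum_t\mathbb E\log\lambda_t\le\rho,\qquad h(G\mid x,V)\ge-MNL\sum_t\gamma_t-\rho .$$
Then there is $p\in\mathcal G^n$, a function of $(V,x,G)$ and of independent randomness, with the following properties. Put
$$u_t=(p_t-\gamma_t)^+,\qquad U=\big(p_t,[x_t]_{p_t},[G_tx_t]_{u_t}\big)_{t\le n}.$$

(a) $H(U\mid D,V,G)=O(\rho)$.

(b) $H(D\mid U,V,G)\ge NL\sum_t\mathbb Eu_t-O(\rho)$.

(c) If $V$ determines some $\sigma\in\mathcal G^n$ and all the $[x_t]_{\sigma_t}$, then $p_t\le\sigma_t$ for all $t$.

*Proof.* Let $x'$ be a conditionally independent copy of $x$ given $(D,V,G)$. Then $(x',V,G)$ has the same law as $(x,V,G)$, and $x'$ produces the same $D$. So $e_t=x_t-x_t'$ satisfies $\|G_te_t\|\le C$.

Let $p_t$ be the least element of $\mathcal G$ for which every real coordinate of $e_t$ has modulus at most $P^{p_t/2}$. If there is none, let $p_t=1$. Property (c) follows, because in that case $[x_t']_{\sigma_t}=[x_t]_{\sigma_t}$. Also $H(p)\le n\log(\ell+1)\le\rho$.

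Define $\lambda_t'$ like $\lambda_t$, with $x'$ in place of $x$. Then
$$\|e_t\|\le C(\lambda_t+\lambda'_t)P^{p_t/2},\qquad\text{and}\qquad\|e_t\|\ge\tfrac12P^{p_t/2}\ \text{ if }p_t>0.\tag{10}$$

*Proof of (a).* By (10), the bound $\|G_te_t\|\le C$ and Lemma 4, we have $H(U\mid x',G)\le H(p)+O(\rho)$. Conditional independence gives
$$I(U;x'\mid D,V,G)\le I(x,p;x'\mid D,V,G)\le H(p).$$
Adding these two bounds proves (a).

We prove (b) in three steps.

*Step 1: the two copies share the information in $U$.* Let $\bar U=(p_t,[x_t]_{p_t},[\bar G_tx_t]_{u_t})_t$, which is a function of $(x,p,V)$. By (10),
$$\|\bar G_te_t\|\le C+\lambda_tP^{-\gamma_t/2}\|e_t\|\le C\lambda_t(\lambda_t+\lambda_t')P^{u_t/2}.$$
So $H(\bar U\mid x',V)=O(\rho)$, and
$$H(\bar U\mid V)\le I(x,p;x'\mid V)+O(\rho)\le I(x;x'\mid V)+O(\rho).$$
Moreover, $G_tx_t$ is within $C\lambda_tP^{u_t/2}$ of $[\bar G_tx_t]_{u_t}+(G_t-\bar G_t)[x_t]_{p_t}$. Thus $H(U\mid\bar U,V,G)=O(\rho)$, and
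$$H(U\mid V,G)\le I(x;x'\mid V)+O(\rho).\tag{11}$$

*Step 2: a collision reveals information about $G$.* Lemma 4(b), applied to $P^{\gamma_t/2}(G_t-\bar G_t)$, gives $h(G\mid V)\le-MNL\sum_t\gamma_t+O(\rho)$. Hence
$$I(x';G\mid V)=I(x;G\mid V)=O(\rho).\tag{12}$$

Now condition on $(x,x',V)$, which determines $p$. If $u_t>0$, write $G_t$ in an orthonormal basis of $\mathbb C^M$ whose first vector is $e_t/\|e_t\|$. By (10), its first column has norm at most $CP^{-p_t/2}=CP^{-(\gamma_t+u_t)/2}$. Every other column is within $\lambda_tP^{-\gamma_t/2}$ of a known vector. If $u_t=0$, the latter bound holds for all columns.

Rescaling the columns and applying Lemma 4(b) gives
$$h(G\mid x,x',V)\le-MNL\sum_t\gamma_t-NL\sum_t\mathbb Eu_t+O(\rho).$$
By the hypothesis on $h(G\mid x,V)$,
$$I(x';G\mid x,V)\ge NL\sum_t\mathbb Eu_t-O(\rho).\tag{13}$$

*Step 3.* By conditional independence and the chain rule,
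$$H(D\mid V,G)\ge I(x;x'\mid V,G)=I(x;x'\mid V)+I(x';G\mid x,V)-I(x';G\mid V).$$
Insert (11)–(13), and use $H(D\mid U,V,G)\ge H(D\mid V,G)-H(U\mid V,G)$. ∎

## 5. The converse

Fix a code of length $n$. Adjoin the matrices $E_{i,t}$ of (A2) to $S$, and put $D_i=([G_{i,t}x_{j,t}])_{t\le n}$.

### One power level for both kinds of feedback

**Lemma 7.** There are random $p_{j,t}\in\mathcal G$ with the following properties. Define $u_{i,t}$ and $w_{i,t}$ from $(\theta_t,p_{j,t})$ as in Section 2, and put
$$U_j=\big(p_{j,t},[x_{j,t}]_{p_{j,t}},[G_{i,t}x_{j,t}]_{u_{i,t}}\big)_{t\le n}.$$
Then
$$H(U_j\mid D_i,W_i,S)=O(n\Delta),\tag{14}$$
$$H(D_i\mid U_j,W_i,S)\ge N_iL\sum_t\mathbb Eu_{i,t}-O(n\Delta),\tag{15}$$
$$H(D_i\mid W_i,S)\ge N_iL\sum_t\mathbb Ew_{i,t}-O(n\Delta).\tag{16}$$

*Proof.* Replacing $G_i$ by $G_i^\circ$ in $D_i$ and $U_j$ changes these entropies by $O(n)$, by Lemma 4 and the power constraint. So we work with $G_t=G^\circ_{i,t}$, $x_t=x_{j,t}$ and $D_t=[G_tx_t]$. Superscripts denote initial segments.

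We use one observation twice. If a variable is a function of the messages, of independent auxiliary randomness and of a part $S'$ of the state, then its law given $S$ equals its law given $S'$.

*Current feedback.* Put $V_t=(W_i,\Phi_t,G^{t-1},D^{t-1})$. The pair $(x_t,V_t)$ is a function of $(W_1,W_2,\Phi_t,G^{t-1})$, so
$$h(G_t\mid x_t,V_t)\ge h(G_t\mid\Phi_t,G^{t-1}).$$
By (A1) and (A2), Lemma 6 applies to the single slot $t$, with $\gamma_t=\alpha_{i,t}$ and $\bar G_t=\hat G_{i,t}$. The error parameter is
$$\rho_t=O\big(\Delta+\mathbb E\log(2+P^{-1/2}\|x_t\|)\big),$$
and $\sum_t\rho_t=O(n\Delta)$ by Jensen's inequality.

Call the resulting level $\sigma_t$, and put $\Omega=(\sigma_t,[x_t]_{\sigma_t})_{t\le n}$. Summing (a) and (b) over $t$ gives
$$H(\Omega\mid D^n,W_i,S)=O(n\Delta),\tag{17}$$
$$H(D^n\mid W_i,S)=\sum_tH(D_t\mid V_t,G_t)\ge N_iL\sum_t\mathbb E(\sigma_t-\alpha_{i,t})^+-O(n\Delta).\tag{18}$$

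*Delayed feedback.* Put $V=(W_i,\Phi_{n+\eta},\Omega)$. The pair $(x^n,V)$ is a function of $(W_1,W_2,\Phi_{n+\eta},\sigma^n)$, so
$$h(G^n\mid x^n,V)\ge h(G^n\mid\Phi_{n+\eta})-H(\sigma^n).$$
Here $H(\sigma^n)\le n\log(\ell+1)=O(n\Delta)$. Apply Lemma 6 to all $n$ slots, with $\gamma_t=\beta_{i,t}$, $\bar G_t=\check G_{i,t}$ and $\rho=O(n\Delta)$. This defines $p_{j,t}$ and $U_j$.

Part (a) and (17) give (14). Part (b) gives (15), because
$$H(D^n\mid U_j,W_i,S)\ge H(D^n\mid U_j,W_i,\Omega,S)=H(D^n\mid U_j,V,G^n).$$
Part (c) gives $p_{j,t}\le\sigma_t$, so (18) implies (16). ∎

### Proof of necessity in Theorem 1

Take codes with rates $d_iL$ and error probability tending to zero. Apply Lemma 7 for both values of $i$, and let $\mathbf p$ be the collection of all the $p_{j,t}$. Write
$$\mathsf H(X\mid Z)=\frac{H(X\mid Z,S,\mathbf p)}{nL}.$$
The symbols $\lesssim$ and $\approx$ allow an error $O(\Delta/L)+o_n(1)$. Since $H(\mathbf p)=O(n\Delta)$, conditioning on $\mathbf p$ changes normalized entropies only by such an error. In particular, $\mathsf H(W_i)\approx\mathsf H(W_i\mid W_j)\approx d_i$. For now, $\langle\cdot\rangle$ means $\frac1n\sum_t\mathbb E(\cdot)$.

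Define $c_j=\mathsf H(U_j\mid W_i)$. Since $U_j$ is a function of $(W_1,W_2,S,\mathbf p)$, we have $0\le c_j\lesssim d_j$. By (16) and Lemma 4,
$$N_i\langle w_i\rangle\lesssim\mathsf H(D_i\mid W_i)\le c_j+\mathsf H(D_i\mid U_j)\lesssim c_j+N_i\langle u_i\rangle .$$
This gives (1), up to the allowed error.

Let $v_{i,t}=y_{i,t}-z_{i,t}$ be the noiseless signal. Put $Y_i=([v_{i,t}])_t$ and $\tilde Y_i=([v_{i,t}]_{u_{i,t}})_t$. We claim that receiver $i$ needs only the part of its signal above the floor:
$$\mathsf H(W_i,U_j\mid\tilde Y_i)\approx0.\tag{19}$$

First, $I(W_i;y_i^n\mid Y_i,S)\le h(y_i^n-Y_i)-h(z_i^n)=O(n)$. So Fano's inequality gives $\mathsf H(W_i\mid Y_i)\approx0$.

Next, $v_{i,t}-G_{i,t}x_{j,t}$ is a function of $(W_i,S)$; in the BC it is zero. Hence, given $W_i$, the variables $Y_i$ and $D_i$ determine each other up to negligible entropy. For the same reason, $\mathsf H(\tilde Y_i\mid W_i,U_j)\approx0$. Now (14) and (15) yield
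$$\mathsf H(W_i,U_j\mid Y_i)\approx0,\qquad\mathsf H(Y_i\mid W_i,U_j,\tilde Y_i)\gtrsim N_i\langle u_i\rangle .$$
Lemma 4 gives $\mathsf H(Y_i\mid\tilde Y_i)\lesssim N_i\langle u_i\rangle$. Claim (19) follows from the identity
$$\mathsf H(W_i,U_j\mid\tilde Y_i)+\mathsf H(Y_i\mid W_i,U_j,\tilde Y_i)=\mathsf H(Y_i\mid\tilde Y_i)+\mathsf H(W_i,U_j\mid Y_i,\tilde Y_i).$$

Consequently, for every $Z$,
$$\mathsf H(W_i,U_j\mid Z)\lesssim\mathsf H(\tilde Y_i\mid Z).\tag{20}$$

Two inputs with the same $U_i$ differ in slot $t$ by a vector $e$ with $\|e\|\le CP^{p_i/2}$ and $\|G_je\|\le CP^{u_j/2}$. Thus $U_i$ determines $x_{i,t}$ up to an error $\Gamma_i^{1/2}\zeta$ with $\|\zeta\|\le C$. An input about which nothing is given equals $\sqrt P\zeta$, where $\zeta$ has average power at most 1. Applying Lemmas 4(a) and 5 to $P^{-u_i/2}v_{i,t}$ in each slot gives the third column below.

| $Z$ | Left side of (20) is $\gtrsim$ | Right side is $\lesssim$ | Result |
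|---|---|---|---|
| $(W_j,U_i)$ | $d_i-c_i$ | $\langle A_i\rangle$ | (2) |
| none | $d_i+c_j$ | $\min(M_0,N_i)\langle1-u_i\rangle$ | (3) |
| $W_j$ (IC) | $d_i$ | $\min(M_i,N_i)\langle1-u_i\rangle$ | (4) |
| $W_i$ (IC) | $c_j$ | $\min(M_j,N_i)\langle1-u_i\rangle$ | (5) |
| $U_i$ (IC) | $d_i+c_j-c_i$ | $\langle B_i\rangle$ | (6) |

The second column follows from the chain rule. The last row also uses $\mathsf H(U_i)\approx c_i$, which holds because in the IC $U_i$ is a function of $(W_i,S,\mathbf p)$.

Finally, $\langle\cdot\rangle$ is expectation under the time-averaged law of $(\theta_t,p_{1,t},p_{2,t})$. These laws live on a compact set, the $c_i$ are bounded, and all the integrands are continuous. Take subsequential limits, first as $n\to\infty$ and then as $P\to\infty$. The limit law has $\theta$-marginal $\mu$, and the inequalities hold exactly. ∎

## 6. Achievability

The scheme combines Han–Kobayashi superposition [10] with retransmission of interference [9], in the quantized block-Markov form of [1, 2]. As in [4], private power may exceed the CSIT quality. The interference is quantized only down to the floor $u_i$.

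Suppose the conditions of Theorem 1 hold. We may assume $c_i\le d_i+\langle J_i\rangle$. Indeed, lowering $c_i$ to this value preserves (1)–(5). It also preserves (6), by (5) and the inequality $B_i\ge\min(M_j,N_i)(1-u_i)$.

### Schedule

Fix $\varepsilon\in(0,1)$. Choose deterministic levels $(p_{1,t},p_{2,t})$ for which the time averages of $u_i,J_i,A_i,B_i$ converge to within $\varepsilon$ of their policy averages.

To do so, partition the $\theta$-space into finitely many small cells with $\mu$-null boundaries. Draw the levels independently from the policy conditioned on the cell of $\theta_t$, and arbitrarily on null cells. By uniform continuity and the strong law of large numbers, almost every draw works.

Use $\lceil1/\varepsilon\rceil$ blocks of length $T$, each followed by $\eta$ idle slots, and then a final phase of length $O(T)$. As $T\to\infty$, the averages over each block have the same limits as above.

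The total length $n$ is $O(T/\varepsilon)$. Fix $P$ so large that $n\Delta\le\varepsilon TL$. By (A1), with probability tending to one,
$$\prod_{t\le n}\kappa_t\le P^{\varepsilon T}.\tag{21}$$
We condition on a state satisfying (21).

### Encoding

An index of *rate* $r$ consists of $\lfloor rTL\rfloor$ bits. Put $\varepsilon'=C_1\varepsilon$, where $C_1$ is a sufficiently large constant. In each block, user $i$ has

* a common index $m_i$ of rate $(c_i-\varepsilon')^+$;
* a private index $l_i$ of rate $(d_i-c_i+\langle J_i\rangle-\varepsilon')^+$.

Draw fresh codebooks for every block, with independent symbols uniform on the ball of radius $1/3$. Put
$$Q_i=(P^{-p_i}I+P^{-w_j}\hat G_j^*\hat G_j)^{-1}.$$

In the IC, use codewords $\xi_i^{\rm c}(m_i)$ and $\xi_i^{\rm p}(m_i,l_i)$, and send
$$x_i=\sqrt P\,\xi_i^{\rm c}+s_i,\qquad s_i=Q_i^{1/2}\xi_i^{\rm p}.$$
In the BC, use codewords $\xi^{\rm c}(m_1,m_2)$ and $\xi_i^{\rm p}(m_1,m_2,l_i)$, and send $x=\sqrt P\,\xi^{\rm c}+s_1+s_2$. In both cases the power constraint holds in every slot.

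We have $\|s_i\|\le P^{p_i/2}$ and $\|\hat G_js_i\|\le P^{w_j/2}$. Hence
$$\|\check G_js_i\|\le C\kappa_tP^{w_j/2},\qquad\|(G_j-\check G_j)s_i\|\le\kappa_tP^{u_j/2}.\tag{22}$$

After the block, the transmitter of $s_i$ computes $K_{i,t}=[\check G_{j,t}s_{i,t}]_{u_{j,t}}$ for each slot. The vector $\check G_js_i$ lies in a subspace of dimension at most $\min(M_i,N_j)$. So, by (22), $K_{i,t}$ belongs to a list of at most $\kappa_t^CP^{J_i}$ values, and this list is determined by the estimates. By (21), the whole sequence $K_i$ can be described at rate $\langle J_i\rangle+O(\varepsilon)$.

Put as much of this description as fits into the index $m_i$ of the next block. By (1), only $O(\varepsilon)TL$ bits are left over. The rest of $m_i$ and all of $l_i$ carry new data, which amounts to at least $(d_i-O(\varepsilon))TL$ bits per block.

The leftover bits of all blocks and the descriptions from the last block total $O(TL)$ bits. The final phase sends them to both receivers. One transmitter is active at a time, for at least $T$ slots, and uses a full-power random code with $L/2$ bits per slot.

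### Decoding

The receivers decode the final phase first, and then the blocks in reverse order. So, unless an error has already occurred, receiver $i$ knows $K_1$ and $K_2$ for the current block. It forms
$$o_t=\begin{bmatrix}P^{-u_i/2}(y_{i,t}-K_{j,t})\\P^{-u_j/2}K_{i,t}\end{bmatrix}.$$
Let $\xi_t$ collect the common symbols and $\xi^{\rm p}_{i,t}$. Define the matrix $\Lambda_t$ by
$$\Lambda_t\xi_t=\begin{bmatrix}P^{-u_i/2}(v_{i,t}-G_is_j)\\P^{-u_j/2}G_js_i\end{bmatrix},$$
where $v_{i,t}$ is again the noiseless signal. By (22), $\|o_t-\Lambda_t\xi_t\|\le C\kappa_t+\|z_{i,t}\|$.

The receiver looks for the unique triple $(m_1,m_2,l_i)$ whose codewords satisfy
$$\sum_t\kappa_t^{-2}\|o_t-\Lambda_t\xi_t\|^2\le C_0T.$$
For a large constant $C_0$, the true triple passes with probability tending to one.

For a wrong triple, call a codeword *fresh* if its index differs from the transmitted one. Fresh codewords are independent of $o$ and of the transmitted codewords. Let $\Lambda'_t$ consist of the corresponding columns of $\Lambda_t$.

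For a standard complex Gaussian vector $g$ and any $A$ and $v$, we have $\mathbb Ee^{-\|Ag-v\|^2}\le\det(I+AA^*)^{-1}$. Our symbol density is at most a constant times the Gaussian density. By Markov's inequality, the wrong triple therefore passes with probability at most
$$\prod_t\frac{\kappa_t^C}{\det(I+\Lambda_t'^*\Lambda_t')}.\tag{23}$$

We now evaluate this determinant. Let $H_{\rm c}$ be the channel matrix from the fresh common symbols to receiver $i$. If $\xi_i^{\rm p}$ is not fresh, the determinant is $\det(I+P^{1-u_i}H_{\rm c}H_{\rm c}^*)$. If it is fresh, put $\Gamma_i'=(Q_i^{-1}+P^{-u_j}G_j^*G_j)^{-1}$. The determinant then equals
$$\frac{\det Q_i}{\det\Gamma_i'}\,\det\big(I+P^{-u_i}F_i\Gamma_i'F_i^*+P^{1-u_i}H_{\rm c}H_{\rm c}^*\big).$$

Since $P^{-w_j}\|G_j-\hat G_j\|^2\le\kappa_t^2P^{-p_i}$, we have $Q_i^{-1}\asymp P^{-p_i}I+P^{-w_j}G_j^*G_j$. As $u_j\le w_j\le p_i$, it follows that $\Gamma_i'\asymp\Gamma_i$. Lemma 5(a) then gives $\det Q_i/\det\Gamma_i'\asymp P^{J_i}$.

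By Lemma 5, the determinant in (23) is thus at least $\kappa_t^{-C}P^{e}$, with $e$ as in the following table. The table lists all types of error. The nominal rate is the total rate of the indices that may vary, before $\varepsilon'$ is subtracted.

| Error | Nominal rate | $e$ |
|---|---|---|
| only $l_i$ wrong | $d_i-c_i+\langle J_i\rangle$ | $J_i+A_i$ |
| BC: $(m_1,m_2)$ wrong; IC: both $m_i$ and $m_j$ wrong | $d_i+c_j+\langle J_i\rangle$ | $J_i+\min(M_0,N_i)(1-u_i)$ |
| IC: $m_i$ wrong, $m_j$ right | $d_i+\langle J_i\rangle$ | $J_i+\min(M_i,N_i)(1-u_i)$ |
| IC: only $m_j$ wrong | $c_j$ | $\min(M_j,N_i)(1-u_i)$ |
| IC: $m_j$ and $l_i$ wrong, $m_i$ right | $d_i-c_i+c_j+\langle J_i\rangle$ | $J_i+B_i$ |

Conditions (2)–(6) say, row by row, that the nominal rate is at most $\langle e\rangle$. If an error type can occur at all, one of its indices has positive rate. Its actual rate is then at least $\varepsilon'$ below the nominal rate.

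By (21), (23) and the union bound, each error type has probability at most $P^{-T(\varepsilon'-C\varepsilon)}$, where $C$ does not depend on $C_1$. This tends to zero if $C_1>C$. The same test decodes the final phase, because every link has rank at least one.

Hence deterministic codes exist with vanishing error probability and rates at least $(d_i-O(\varepsilon))L/(1+O(\varepsilon))$, for all large $P$. Letting $\varepsilon\to0$ completes the proof of Theorem 1. In the IC, transmitter $i$ used only $\hat G_j$ and $\check G_j$. ∎

## 7. Proofs of the corollaries

In an IC with $M_1=M_2\ge\max(N_1,N_2)$, the right sides of (3)–(6) all equal $N_i\langle1-u_i\rangle$. So (4)–(6) are redundant, and the region is that of the BC.

It remains to treat the BC with $\max(N_1,N_2)\le M\le N_1+N_2$. There
$$A_i=(M-N_j)(p_i-u_i)^++(N_1+N_2-M)(u_j-u_i)^+ .$$
The best choice of $c_i$ is $\max\{\langle J_i\rangle,d_i-\langle A_i\rangle\}$. With it, (1)–(3) become
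$$d_i\le N_i\langle1-w_i\rangle,\qquad d_1+d_2\le\langle N_j(1-u_j)+A_i\rangle\qquad(i=1,2).\tag{24}$$

### Proof of Corollary 2

Here $A_i\le ap_i+(N-a)u_j$ and $p_i-u_j\le\min\{\beta_j,\alpha_j+w_j\}$. So (24) implies $d_j\le N$ and
$$d_1+d_2\le N+a\min\{\bar\beta_j,\ \bar\alpha_j+1-d_j/N\}\qquad(j=1,2).$$
These are the stated inequalities.

Conversely, take $p_i=\alpha_j+\lambda_j(\beta_j-\alpha_j)$, with the constant $\lambda_j\in[0,1]$ chosen so that $\langle p_i\rangle$ equals the minimum above. Then $u_1=u_2=0$, $A_i=ap_i$ and $\langle w_j\rangle\le1-d_j/N$. So (24) holds. ∎

### Proof of Corollary 3

If $p_1>\beta_2$, lower $p_1$ to $\beta_2$. This raises $N_2(1-u_2)$ by $N_2u_2$ and lowers $A_1$ by at most $N_1u_2$. It harms no other term of (24). Raising $p_i$ to $\alpha_j$, when it is smaller, is also harmless.

So we may assume $p_1\in[\alpha_2,\beta_2]$ and $p_2\in[\alpha_1,1]$. With $u=(p_2-\beta_1)^+$, condition (24) reads
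$$\langle p_2\rangle\le\alpha_1+f_1,\qquad\Sigma\le N_1+\langle bp_2-au\rangle,\tag{25}$$
$$\langle p_1\rangle\le\alpha_2+f_2,\qquad\Sigma\le N_2+a\langle(p_1-u)^+\rangle.\tag{26}$$

*Necessity.* The quantity $bp_2-au$ is at most each of $bp_2$, $a\beta_1+\delta p_2$ and $b\beta_1+\delta u$. So (25) gives (7), (8) and $\langle u\rangle\ge\tau$.

Write $\gamma=\gamma_\lambda$. Bounding convex functions by their chords on $[\alpha_2,\beta_2]$ and $[0,1-\beta_1]$ gives
$$(p_1-u)^+\le(p_1-\gamma)^++(\gamma-u)^+\le\lambda(p_1-\alpha_2)+\gamma-u\min\Big\{1,\frac\gamma{1-\beta_1}\Big\}.$$
Together with (26), this gives (9).

*Sufficiency.* If $\tau=0$, take $p_2=\min\{\beta_1,\alpha_1+f_1\}$. Then (25) follows from (7) and $\tau=0$.

If $\tau>0$, then (8) gives $\beta_1+\tau\le\min\{1,\alpha_1+f_1\}$. Take $p_2=1$ with probability $\tau/(1-\beta_1)$, and $p_2=\beta_1$ otherwise. Again (25) holds.

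In both cases, for every $\gamma\in[0,1]$,
$$\langle(\gamma-u)^+\rangle=\gamma-\tau\min\{1,\gamma/(1-\beta_1)\}.$$

Now maximize $\langle(p_1-u)^+\rangle$ over the conditional laws of $p_1\in\{\alpha_2,\beta_2\}$ given $u$, subject to $\langle p_1\rangle\le\alpha_2+f_2$. This is a feasible finite linear program. By duality, its value is
$$\min_{\lambda\ge0}\Big[\lambda f_2+\big\langle\max\{(\alpha_2-u)^+,\ (\beta_2-u)^+-\lambda(\beta_2-\alpha_2)\}\big\rangle\Big].$$
The inner maximum equals $(\gamma_\lambda-u)^+$ for $\lambda\le1$, and it does not depend on $\lambda$ for $\lambda\ge1$. The value is therefore the minimum over $\lambda\in[0,1]$ of the bracket in (9). Hence (26) can be satisfied. ∎
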